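\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\shadow}{\mathcal{S}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{On paths in the shadows of Euclidean Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of a Euclidean Rips complex is the union of the convex hulls of its faces. Adamaszek, Frick and Vakili proved that for a finite subset of $\RR^3$ the fundamental group of the complex maps onto that of the shadow. We give a short, direct proof. Whenever the hulls of two faces meet, there is a face which shares a vertex with each of them and whose hull meets their intersection. The union of the three hulls is star-shaped, and this is enough to deform every loop in the shadow onto the edges of the complex.
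\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

A Rips complex turns a finite set of points into a topological space by spanning a simplex on every group of mutually close points. For points in $\RR^n$ these simplices can be kept abstract, or they can be drawn in $\RR^n$, where they may run through one another. This note concerns the question of whether such crossings create new loops. We write $|AB|$ for the Euclidean distance and call two points $A,B$ \emph{close} if $|AB|<1$. Any other distance scale reduces to this one by a dilation.

\begin{definition}[Rips complex]
Let $X\subseteq\RR^n$ be finite. A \emph{face} is a nonempty subset of $X$ whose points are pairwise close. The faces form an abstract simplicial complex $\rips(X)$, which we identify with its geometric realization.
\end{definition}

\begin{definition}[Shadow, projection map]
The \emph{shadow} $\shadow(X)\subseteq\RR^n$ is the union of the convex hulls $\conv\sigma$ of all faces $\sigma$. The \emph{projection} $p\colon\rips(X)\to\shadow(X)$ is the map which is the identity on $X$ and is affine on every simplex.
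\end{definition}

Chambers, de Silva, Erickson and Ghrist~\cite{CSEG} showed that $p$ is a $\pi_0$-bijection in all dimensions and a $\pi_1$-isomorphism in the plane, and that it need not be $\pi_1$-surjective when $n\geq4$. Surjectivity in the remaining dimension was settled by Adamaszek, Frick and Vakili.

\begin{maintheorem}[{\cite[Theorem I and its proof]{AFV}}]
\label{thm:main}
If $X\subseteq\RR^3$ is finite, then $p\colon\rips(X)\to\shadow(X)$ induces a bijection on path components and a surjection on fundamental groups at every basepoint.
\end{maintheorem}

Our purpose is to give a simpler proof of this theorem. The only earlier proof we know is the one in~\cite{AFV}, whose planar version appears in~\cite{Vakili}. It deletes one vertex $v$ at a time and applies a gluing theorem for highly connected maps of triads. For this one has to show that the shadows of the star of $v$ and of $X-v$ intersect in a set all of whose components meet the shadow of the link of~$v$. That is the key step \cite[Prop.~4.1]{AFV}. It is an analysis of five configurations, and it relies on two further propositions, one about intersecting tetrahedra and one about a segment meeting a triangle.

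The proof below needs neither the induction, nor the gluing theorem, nor any version of that key step. It rests on one statement about a pair of faces: if their hulls meet, then some face shares a vertex with both, and the three hulls have a common point. Convex sets with a common point have a simply connected union (Section~\ref{sect:topology}), so a path which passes from the first hull to the second can be rerouted along an edge of the third. We prove the statement in Section~\ref{sect:geometry} and deduce Theorem~\ref{thm:main} in Section~\ref{sect:paths}. Beyond the first properties of path homotopy, the only results we quote are Carath\'eodory's theorem and the Lebesgue number lemma.

\smallskip
Several of the ingredients are old. The bisecting plane in Section~\ref{sect:geometry} is the idea of \cite[Prop.~3.2]{AFV}, and we prove what we need of it in full. The reduction to five points is the usual proof of Kirchberger's theorem~\cite{Kirchberger}. Replacing paths in the shadow by edge paths is the strategy used in the plane in~\cite{CSEG}, and later for other planar complexes in~\cite{KMM}. Those papers work with a cell decomposition of the shadow and with crossings of pairs of edges, whereas we work with entire faces and do not decompose the shadow. Finally, we subdivide paths as in the standard proof of van Kampen's theorem.

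\begin{remark}
The proof is the same if ``close'' means $|AB|\leq1$, as in~\cite{CSEG}. Under either convention a close pair is at a strictly smaller distance than a pair which is not close.
\end{remark}

\section{Topological preliminaries}
\label{sect:topology}

\begin{notation}
A \emph{hull} is a set $\conv\sigma$, where $\sigma$ is a face. For paths in $\shadow(X)$ the symbol $\simeq$ denotes homotopy in $\shadow(X)$ with fixed endpoints. We write $[z_0,\ldots,z_k]$ for the polygonal path through the points $z_0,\ldots,z_k$, and call it an \emph{edge path} if every two consecutive points belong to a common face.
\end{notation}

Consecutive points are allowed to coincide. An edge path is the image under $p$ of a path in $\rips(X)$ from the vertex $z_0$ to the vertex $z_k$. Our homotopies come from the following observation.

\begin{lemma}
\label{lem:star}
Let $F$ be the union of a family of hulls with a common point. If $\alpha$ and $\beta$ are paths in $F$ with the same endpoints, then $\alpha\simeq\beta$.
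\end{lemma}
\begin{proof}
The set $F\subseteq\shadow(X)$ is star-shaped about the common point, so it is simply connected.
\end{proof}

\section{Some geometry of two faces in $\RR^3$}
\label{sect:geometry}

Recall Carath\'eodory's theorem: a point in the convex hull of a set $Y\subseteq\RR^d$ is a convex combination of at most $d+1$ points of $Y$ (see \cite[Chapter~1]{Matousek}).

\begin{proposition}
\label{prop:third}
Let $X\subseteq\RR^3$ be finite and let $\sigma,\tau$ be faces whose hulls meet. Then there is a face $\rho$ such that
\[
\rho\cap\sigma\neq\emptyset,\qquad \rho\cap\tau\neq\emptyset,\qquad \conv\rho\cap\conv\sigma\cap\conv\tau\neq\emptyset.
\]
\end{proposition}

\begin{proof}
The hulls of $\sigma$ and $\tau$ meet if and only if the origin of $\RR^4$ is a convex combination of the points $(A,1)$, $A\in\sigma$, and $(-P,-1)$, $P\in\tau$, because the last coordinate forces each of the two groups to have total weight~$\frac12$. By Carath\'eodory's theorem five of these points suffice. A face $\rho$ which works for subsets of $\sigma$ and $\tau$ works for $\sigma$ and $\tau$ as well, so we may assume $|\sigma|+|\tau|\leq5$. By symmetry we may also assume that $\tau=\{P,Q\}$, where $P=Q$ or $|\sigma|\leq3$.

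If a vertex of one of the two faces is close to all vertices of the other, add it to that other face. The result is a face $\rho$ which meets both $\sigma$ and $\tau$ and whose hull contains $\conv\sigma\cap\conv\tau$, as required.

Suppose there is no such vertex. Then no vertex of $\sigma$ is close to both $P$ and $Q$. Hence one of these two, say $P$, is close to at most one vertex of $\sigma$: for $P\neq Q$ this follows from $|\sigma|\leq3$, and for $P=Q$ it is close to none. Let $A$ be the vertex of $\sigma$ close to $P$ if there is one. Otherwise let $A$ be a vertex of $\sigma$ which is not close to $Q$; it exists by our supposition. Either way $A$ is not close to $Q$, and no other vertex of $\sigma$ is close to $P$. Therefore
\[
|QP|<|QA|\qquad\text{and}\qquad |BA|<|BP|\quad\text{for all }B\in\sigma\setminus\{A\}.
\]
In particular $A\neq P$, and the plane which perpendicularly bisects $AP$ has all of $\sigma$ strictly on the side of $A$ and all of $\tau$ strictly on the side of $P$. This is impossible, since their hulls meet.
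\end{proof}

\begin{remark}
The dimension is used only in the bound $|\sigma|+|\tau|\leq5$. In $\RR^4$ the bound becomes six, which allows two triangles meeting in a single interior point. This is what happens in the counterexample of \cite[Prop.~5.4]{CSEG}.
\end{remark}

\section{Paths in the shadow and Theorem~\ref{thm:main}}
\label{sect:paths}

\begin{proposition}
\label{prop:paths}
Let $X\subseteq\RR^3$ be finite. Every path $\gamma$ in $\shadow(X)$ with both endpoints in $X$ is homotopic, with fixed endpoints, to an edge path.
\end{proposition}

\begin{proof}
For $x\in\shadow(X)$ let $U_x$ be what remains of $\shadow(X)$ after removing all hulls which do not contain $x$. There are finitely many hulls and they are closed, so $U_x$ is an open neighbourhood of $x$ in $\shadow(X)$. By construction,
\begin{equation}
\label{eq:local}
\text{every hull which meets $U_x$ contains $x$.}
\end{equation}
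By the Lebesgue number lemma we can cut $\gamma$ into pieces $\gamma_1,\ldots,\gamma_m$, where $\gamma_i$ runs from a point $y_{i-1}$ to a point $y_i$ inside some $U_{x_i}$. For $0\leq i\leq m$ choose a face $\sigma_i$ with $y_i\in\conv\sigma_i$ and a vertex $v_i\in\sigma_i$, taking $\sigma_0=\{y_0\}$ and $\sigma_m=\{y_m\}$. Inserting the detours $[y_i,v_i,y_i]$ gives
\[
\gamma\simeq\delta_1\cdots\delta_m,\qquad\text{where}\quad \delta_i=[v_{i-1},y_{i-1}]\cdot\gamma_i\cdot[y_i,v_i].
\]

By \eqref{eq:local} the hulls of $\sigma_{i-1}$ and $\sigma_i$ both contain $x_i$. Let $\rho_i$ be a face provided for this pair by Proposition~\ref{prop:third}, and pick $a_i\in\rho_i\cap\sigma_{i-1}$ and $b_i\in\rho_i\cap\sigma_i$. Two applications of Lemma~\ref{lem:star} yield
\[
\delta_i\ \simeq\ [v_{i-1},x_i,v_i]\ \simeq\ [v_{i-1},a_i,b_i,v_i].
\]
The first is to the union of all hulls containing $x_i$, which by \eqref{eq:local} includes $U_{x_i}$, $\conv\sigma_{i-1}$ and $\conv\sigma_i$. The second is to $\conv\sigma_{i-1}\cup\conv\rho_i\cup\conv\sigma_i$. The path on the right is an edge path, because its three steps are taken in the faces $\sigma_{i-1}$, $\rho_i$ and $\sigma_i$. Concatenating over $i$ finishes the proof.
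\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:paths}, every loop in $\shadow(X)$ based at a point $v\in X$ is homotopic to the projection of a loop in $\rips(X)$ based at $v$. Thus $p$ is $\pi_1$-surjective at every vertex. Each point of $\rips(X)$ is joined to a vertex by a path, so the same holds at every basepoint. The proposition also shows that two vertices joined by a path in $\shadow(X)$ are joined by a path in $\rips(X)$. Since $p$ is onto, it is a bijection on path components.
\end{proof}

\section{Closing remarks}
\label{sect:closing}

Section~\ref{sect:paths} uses neither the metric nor the dimension. It applies to any finite simplicial complex with vertices in $\RR^n$ whose faces satisfy the conclusion of Proposition~\ref{prop:third}.

That proposition, in turn, uses the Euclidean metric only through the convexity of the sets $\{Z:|ZA|<|ZP|\}$; compare \cite[Remark~3.4]{AFV}. The corresponding sets for the hyperbolic metric are convex in the Klein model, so the same proof gives Theorem~\ref{thm:main} for finite subsets of hyperbolic $3$-space, at any scale.

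The argument treats faces two at a time, which suffices for paths. It does not address whether $p$ is $\pi_1$-injective, as conjectured in \cite[Conjecture~7.2]{AFV}.

\begin{thebibliography}{9}

\bibitem{AFV}
Micha{\l} Adamaszek, Florian Frick, and Adrien Vakili.
\newblock On homotopy types of {E}uclidean {R}ips complexes.
\newblock {\em Discrete \& Computational Geometry}, 58(3):526--542, 2017.
\newblock Statement numbers refer to arXiv:1602.04131.

\bibitem{CSEG}
Erin~W. Chambers, Vin de~Silva, Jeff Erickson, and Robert Ghrist.
\newblock {V}ietoris--{R}ips complexes of planar point sets.
\newblock {\em Discrete \& Computational Geometry}, 44(1):75--90, 2010.

\bibitem{Kirchberger}
Paul Kirchberger.
\newblock \"Uber {T}chebychefsche {A}nn\"aherungsmethoden.
\newblock {\em Mathematische Annalen}, 57:509--540, 1903.

\bibitem{KMM}
Rafal Komendarczyk, Sushovan Majhi, and Atish Mitra.
\newblock {V}ietoris--{R}ips shadow for {E}uclidean graph reconstruction.
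\newblock arXiv:2506.01603, 2025.

\bibitem{Matousek}
Ji\v{r}\'{\i} Matou\v{s}ek.
\newblock {\em Lectures on Discrete Geometry}, volume 212 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 2002.

\bibitem{Vakili}
Adrien Vakili.
\newblock {\em {V}ietoris--{R}ips complexes of point sets in {E}uclidean space}.
\newblock Bachelor's thesis, Department of Mathematical Sciences, University of Copenhagen.

\end{thebibliography}

\end{document}
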